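\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\sd}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\BBC}{\mathbb{C}}
\newcommand{\oh}{\tfrac12}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{prob}{Problem}

\title{Classification of integrable super-systems of weight $1/2$\\ with any number of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetry classification problem is solved for $N=1$ evolutionary systems with any number of bosonic and fermionic super-fields, under the assumptions that $|f^i|=|b^i|=|D_t|=\oh$, the time is even, and the linear part is a square root of $D_x$. No bound is placed on the weight of the symmetries. A nondegenerate higher symmetry exists if and only if the nonlinear terms define a left-symmetric superalgebra, and then the system is linearizable. For every system of the class, integrable or not, all symmetries of weight at least $5/2$ are found in closed form. One such symmetry implies infinitely many, whereas a symmetry of weight $2$ does not. Extensions to inhomogeneous nonlinearities and to more general linear parts are given.
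\end{abstract}

\subsection*{Introduction}
Integrable evolution equations are commonly recognized by their higher symmetries~\cite{MShS}. For super-equations this test is mostly run on a computer, so the number of fields and a bound for the weight of the symmetry must be fixed in advance. Such a search cannot exclude symmetries beyond the bound. Nor does a positive answer settle the matter, because one higher symmetry need not be followed by others~\cite{BSW}.

Kiselev and Wolf~\cite{KW} carried out the search for one fermion $f$ and one boson $b$ with $|f|=|b|=|D_t|=\oh$, using symmetries of weight at most~$5$. They obtained four classes. Two of them have an even time and an invertible linear part:
\begin{equation}\label{KWsys}
\{f_t=\sd b,\ \ b_t=\sd f+b^2\},\qquad \{f_t=\sd b+fb,\ \ b_t=\sd f\};
\end{equation}
see also~\cite{KW1,KW2}. For scalar homogeneous equations, classifications free of any bound are due to Sanders and Wang~\cite{SW} and, in the $N=1$ case, to Tian and Wang~\cite{TW}. For bosonic systems of Burgers type with many fields, Svinolupov~\cite{Sv} showed that nondegenerate higher symmetries single out the left-symmetric algebras.

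Here we remove both the bound on the weight and the restriction on the number of fields for systems with the same linear part as~\eqref{KWsys}. To each system we attach a superalgebra and its curvature $R$. The principal result is that $R$ determines all symmetries of weight at least $5/2$ (Theorem~\ref{ThAll}), and that a nondegenerate higher symmetry exists exactly when $R=0$ (Theorem~\ref{ThMain}). Systems~\eqref{KWsys} are the smallest nonlinear members of the resulting family, which contains non-triangular systems of every size. The other two classes of~\cite{KW}, with a degenerate linear part or an odd time, are not treated.

We use the symbolic method of~\cite{GD,SW}, adapted to one super-field in~\cite{TW}, and the idea of restricting an obstruction to the resonance variety~\cite{ZS}. In our setting the symbols form a Clifford module, which makes the calculation independent of the number of fields.

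Section~\ref{SecClass} sets up the problem and ends with the classification. In section~\ref{SecLin} we linearize the integrable systems, find the conservation laws, and give examples. Section~\ref{SecFin} shows that the threshold $5/2$ is sharp. In section~\ref{SecExt} we relax the assumptions.

\section{The classification problem}\label{SecClass}
Put $\sd=D_\theta+\theta D_x$, so that $\sd^2=D_x$. We collect $n$ fermions and $n$ bosons into one even super-field $u=(f,b)$ with values in $V=\BBC^{n|n}$, and impose three axioms on a system $u_t=K$.
\begin{enumerate}
\item The time is even, and $K$ is a differential polynomial with constant coefficients.
\item The system is homogeneous for the weights $|u|=|\sd|=|D_t|=\oh$.
\end{enumerate}
These two axioms mean that
\begin{equation}\label{Sys}
u_t=Su+q(u,u),\qquad S=A\sd,
\end{equation}
where $A$ is an odd operator on $V$ and $q$ is an even supersymmetric bilinear map. The sign rule gives $A\sd=-\sd A$, hence $S^2=\Lambda D_x$ with $\Lambda=-A^2$.
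\begin{enumerate}\setcounter{enumi}{2}
\item $\Lambda=1$.
\end{enumerate}
In a suitable basis we then have $S(f,b)=(\sd b,\sd f)$. Any nonzero scalar $\Lambda$ is reduced to $1$ by scaling~$t$, so for $n=1$ the third axiom only asks that $A$ be invertible. The axioms stay in force until section~\ref{SecExt}.

A \emph{symmetry} is a flow $u_s=X$, where $X$ is a differential polynomial with constant coefficients and no constant term, such that
\[
\ell(X):=X'[K]-K'[X]=0 .
\]
The prime denotes linearization. Homogeneous components of symmetries are symmetries, and the \emph{weight} of a homogeneous one is $|D_s|$. We allow coefficients from a Grassmann algebra $\Bbbk$ on two generators. A parity reversing flow becomes even after multiplication by an odd constant, so both parities are treated at once. Likewise, identities for multilinear maps are written for even arguments with Grassmann coefficients. No term below contains more than one odd argument, so permuting arguments produces no extra signs.

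\subsection{Symbols of commuting flows}
Let $H_m$ be the finite-dimensional complex space of even $m$-linear maps on $\Bbbk\otimes V$ with values in $\Bbbk\otimes V$. Every even $V$-valued differential polynomial that is multilinear in $u_1,\dots,u_m$ is uniquely a sum of terms $P(S^{j_1}u_1,\dots,S^{j_m}u_m)$ with $P\in H_m$. We encode such a term by $z_1^{j_1}\cdots z_m^{j_m}P\in H_m[z]$. The \emph{symbol} of a polynomial $X$ of degree $m$ in $u$ is the multilinear part of $X(u_1+\dots+u_m)$. Symbols are exactly the elements of $H_m[z]$ that are invariant under permutations of the fields.

For an even operator $M$ put $M_0P=M\circ P$ and $M_iP=P(\dots,Mu_i,\dots)$. Put also
\[
\gamma_iP=A\,P(\dots,A^{-1}u_i,\dots),\qquad z_0=\sum_{i=1}^m\gamma_iz_i,\qquad \sigma=\sum_{i=1}^m z_i .
\]
The operators $M_0,\dots,M_m$ commute with each other, and with all $\gamma_i$ if $MA=AM$. By the Leibniz rule, applying $S$ to a polynomial multiplies its symbol by $z_0$. Hence $S^2=\Lambda D_x$ yields
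\begin{equation}\label{Cliff}
\gamma_i\gamma_j=-\gamma_j\gamma_i\quad(i\ne j),\qquad \gamma_i^2=\Lambda_0\Lambda_i^{-1}.
\end{equation}
Under Axiom~3 we have $\gamma_i^2=1$. The operator $\ell_0(X)=X'[Su]-SX$ multiplies symbols by $\sigma-z_0$, and
\begin{equation}\label{Fact}
(\sigma+z_0)(\sigma-z_0)=2\sum_{i<j}z_iz_j .
\end{equation}
Let $\cQ_m$ be the zero set of this quadratic form. The form is nondegenerate for $m\ge2$, so it is square-free, and it is irreducible for $m\ge3$.

\begin{lem}\label{LemInj}
For $m\ge2$ the operators $\sigma\pm z_0$ are injective on $H_m[z]$, and $E\in\im(\sigma-z_0)$ if and only if $(\sigma+z_0)E$ vanishes on $\cQ_m$. A symmetry of weight $k/2$ is determined by its linear part, which is $MS^ku$ with $MA=AM$.
\end{lem}

\begin{proof}
The first sentence follows from~\eqref{Fact}. The part of lowest degree in a symmetry is annihilated by $\ell_0$, so it is linear. Finally, $\ell_0(MS^ku)=(MS-SM)S^ku$.
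\end{proof}

\subsection{Construction of symmetries}
For an even product $v*w=L_vw$ on $V$ we write $[v,w]=v*w-w*v$ and $\ad v=[v,\cdot\,]$.

\begin{lem}\label{LemProd}
There is a unique product whose left multiplications commute with $A$ and for which system~\eqref{Sys} reads
\begin{equation}\label{ZC}
\omega_t=\sd u+[\omega,u],\qquad \omega=A^{-1}u .
\end{equation}
It is given by
\begin{equation}\label{Prod}
v*w=-q(v,w)-A\,q(v,A^{-1}w).
\end{equation}
\end{lem}

\begin{proof}
Let $L\in H_2$ be the product and $L^\tau$ the opposite product. The two requirements are
\begin{equation}\label{qL}
\gamma_2L=L,\qquad 2q=(\gamma_1-1)L+(\gamma_2-1)L^\tau .
\end{equation}
Applying $1+\gamma_2$ to the second equation gives $L=-(1+\gamma_2)q$, which is~\eqref{Prod}. Conversely, this $L$ has $L^\tau=-(1+\gamma_1)q$. It satisfies~\eqref{qL} because $(1-\gamma_1)(1+\gamma_2)+(1-\gamma_2)(1+\gamma_1)=2$.
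\end{proof}

The \emph{curvature} of the system is
\[
R(v,w)=L_vL_w-L_wL_v-L_{[v,w]} .
\]
The product is called \emph{left-symmetric} if $R=0$. This is a set of quadratic equations for the coefficients of $q$. Expanding the brackets shows that
\begin{equation}\label{Jac}
J(u,v,w):=[u,[v,w]]+[v,[w,u]]+[w,[u,v]]=R(u,v)w+R(v,w)u+R(w,u)v .
\end{equation}
For $k\ge1$ we define
\begin{equation}\label{Flows}
X_{M,k}=\cB M\nabla^{k-1}u,\qquad \nabla=A(\sd+L_\omega),\qquad \cB=A(\sd+\ad\omega).
\end{equation}
In particular, $X_{1,1}=K$.

\begin{lem}\label{LemId}
Let $M$ commute with $A$ and with all $L_v$. Then $X_{M,k}$ has linear part $MS^ku$, and
\begin{equation}\label{Defect}
-\ell(X_{M,k})=\cB\sum_{j=0}^{k-2}\nabla^jAMR(\omega,u)\nabla^{k-2-j}u+AJ(\omega,u,M\nabla^{k-1}u).
\end{equation}
This holds for~\eqref{ZC} with any invertible $A$ that commutes with the left multiplications.
\end{lem}

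\begin{proof}
Put $\nabla_t=D_t+L_u$. Equation~\eqref{ZC} gives
\[
\nabla_tu=\nabla u,\qquad [\nabla_t,\nabla]=-AR(\omega,u),\qquad
[D_t+\ad u,\ \sd+\ad\omega]=-J(\omega,u,\cdot\,).
\]
For any even $\xi$ let $\eta=(\nabla_t-\nabla)\xi$. Then $\cB\xi=\nabla\xi-\xi*u=(D_t+\ad u)\xi-\eta$. Linearizing~\eqref{ZC}, we get $\ell(X)=A(D_t+\ad u)A^{-1}X-\cB X$. Therefore
\[
\ell(\cB\xi)=\cB\eta-AJ(\omega,u,\xi).
\]
For $\xi=M\nabla^{k-1}u$ we have $\eta=M[\nabla_t,\nabla^{k-1}]u$, and~\eqref{Defect} follows.
\end{proof}

\subsection{The obstruction}
Define elements of $H_3$ by $R_1=R(u_2,u_3)u_1$, $R_2=R(u_3,u_1)u_2$ and $R_3=R(u_1,u_2)u_3$. Then $\gamma_iR_i=R_i$ and $J=R_1+R_2+R_3$. Put $\delta_i=\gamma_{i+1}-\gamma_{i+2}$, with indices modulo~$3$. The right-hand side of~\eqref{Defect} starts in degree three. Since $R$ and $J$ are skew, the symbol of its cubic part is
\begin{equation}\label{Ek}
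E_k=\sum_{i=1}^3\Bigl(\,\sum_{j=1}^{k-1}z_0^jz_i^{k-1-j}M_0\delta_iR_i+z_i^{k-1}M_i\delta_iJ\Bigr).
\end{equation}

\begin{lem}\label{LemNec}
If a symmetry $X$ has linear part $MS^ku$ with $k\ge1$, then $M$ commutes with all $L_v$, and $E_k\in\im(\sigma-z_0)$.
\end{lem}

\begin{proof}
Let $X_2$ be the symbol of the quadratic part of $X$. In degree two, $\ell(X)=0$ reads
\begin{equation}\label{Quad}
(\sigma-z_0)X_2+2(z_0^kM_0-z_1^kM_1-z_2^kM_2)q=0 .
\end{equation}
Set $(z_1,z_2)=(0,1)$ and apply $1+\gamma_2$. The result is $(M_0-M_2)L=0$, which is the first claim. Now $Y=X-X_{M,k}$ has no linear part, and $\ell(Y)$ is the right-hand side of~\eqref{Defect}. By Lemma~\ref{LemInj}, $Y$ has no quadratic part either. Hence its cubic symbol satisfies $(\sigma-z_0)Y_3=E_k$.
\end{proof}

To analyse this condition we decompose $H_3$. The Clifford algebra on three generators is semisimple and has two irreducible modules $\Sigma_\iota$, on which $\gamma_1\gamma_2\gamma_3=\iota=\pm\sqrt{-1}$. We realize $\Sigma_\iota$ as the plane spanned by $\nu_1,\nu_2,\nu_3$ with $\nu_1+\nu_2+\nu_3=0$ and
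\begin{equation}\label{Spin}
\gamma_i\nu_i=\nu_i,\qquad \gamma_i\nu_{i\pm1}=-\nu_{i\pm1}+(-1\pm\iota)\nu_i .
\end{equation}
Thus $H_3=\bigoplus_\iota\Sigma_\iota\otimes H'_\iota$, and the $M_i$ act on the factors $H'_\iota$. The two summands are handled alike, so we suppress $\iota$. Since $\gamma_iR_i=R_i$, there are unique $r_i\in H'$ with
\[
R_i=\nu_i\otimes r_i .
\]

\begin{lem}\label{LemKey}
Let $M$ commute with $A$ and with all $L_v$. Then $M_ir_i=M_0r_i$, and $E_k\in\im(\sigma-z_0)$ if and only if
\begin{equation}\label{Key}
\bigl(\sigma^kM_0-z_1^kM_1-z_2^kM_2-z_3^kM_3\bigr)(z_1r_1+z_2r_2+z_3r_3)=0\quad\text{on }\cQ_3 .
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $M$ commutes with $R(v,w)$. Parametrize $\cQ_3$ by
\[
z=(p_2p_3,\ p_3p_1,\ p_1p_2),\qquad p_1+p_2+p_3=0,
\]
so that $\sigma-z_i=-p_i^2$. Define a linear form on $\Sigma$ by $\pi(\nu_i)=\oh(p_{i+1}-p_{i-1}+\iota p_i)$. From~\eqref{Spin} we get
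\begin{gather*}
(z_0-\sigma)\nu_3=2p_3\bigl(\pi(\nu_1)\nu_2-\pi(\nu_2)\nu_1\bigr),\\
\delta_3\nu_1=2\nu_1+(1+\iota)\nu_2,\qquad \delta_3\nu_3=\nu_2-\nu_1+\iota\nu_3 .
\end{gather*}
All these formulas may be permuted cyclically. They give
\[
\pi z_0=\sigma\pi,\qquad \pi(\delta_3\nu_1)=p_2,\qquad \pi(\delta_3\nu_2)=p_1,\qquad \pi(\delta_3\nu_3)=p_3 .
\]
At points with $\sigma\ne0$, the operator $z_0$ on $\Sigma$ is traceless with square $\sigma^2$. Hence $\ker(\sigma+z_0)=\im(\sigma-z_0)=\ker\pi$ there. By Lemma~\ref{LemInj}, $E_k\in\im(\sigma-z_0)$ if and only if $\pi E_k=0$ identically in $p$. Using $M_ir_i=M_0r_i$, we find
\[
\pi E_k=\sum_{\rm cyclic}\Bigl(\frac{\sigma^k-z_3^k}{\sigma-z_3}\,p_3M_0r_3+z_3^{k-1}M_3(p_2r_1+p_1r_2)\Bigr).
\]
Multiplication by $-p_1p_2p_3$ turns this into
\[
\sum_{\rm cyclic}\bigl((\sigma^k-z_3^k)z_3M_0r_3-z_3^kM_3(z_1r_1+z_2r_2)\bigr),
\]
which is the left-hand side of~\eqref{Key}.
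\end{proof}

\subsection{The classification of systems and symmetries}
Let $\cC\subset\End V$ consist of the operators $M$ that supercommute with $A$ and with all $L_v$, and satisfy
\[
MR(v,w)=0,\qquad R(Mv,w)=0\qquad\text{for all }v,w .
\]
This is an associative superalgebra, possibly without unit. It is found from $q$ by linear algebra.

\begin{thm}\label{ThAll}
Let a system satisfy Axioms 1--3.
\begin{enumerate}
\item[(i)] For $M\in\cC$ and $k\ge1$, the flow $X_{M,k}$ is a symmetry of weight $k/2$ and of the same parity as $M$. These flows span a Lie superalgebra isomorphic to $\cC\otimes\zeta\,\BBC[\zeta]$ under $X_{M,k}\mapsto M\zeta^k$.
\item[(ii)] For $k\ge5$ there are no other symmetries of weight $k/2$.
\end{enumerate}
Consequently, the symmetry algebra is infinite-dimensional if and only if $\cC\ne0$, and this holds as soon as there is one nonzero symmetry of weight at least $5/2$.
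\end{thm}

\begin{proof}
(i) For $M\in\cC$ we have $R(v,w)M=0$, so $J(u,v,Mw)=0$ by~\eqref{Jac}. Hence the right-hand side of~\eqref{Defect} vanishes. The commutator of $X_{M,k}$ and $X_{N,l}$ is a symmetry with linear part $[M,N]S^{k+l}u$. It equals $X_{[M,N],k+l}$ by Lemma~\ref{LemInj}.

(ii) Let a symmetry have linear part $MS^ku$. By Lemmas~\ref{LemNec} and~\ref{LemKey}, equation~\eqref{Key} holds. We restrict it to the curve
\begin{equation}\label{Curve}
z=(\epsilon,\ \tau-\epsilon,\ 1),\qquad \tau=\frac{\epsilon^2}{1+\epsilon},\qquad \sigma=1+\tau,
\end{equation}
which lies in $\cQ_3$. With $m_j=M_0r_j$ we obtain
\[
\epsilon\bigl(\sigma^k(m_1-m_2)-M_3(r_1-r_2)\bigr)+\tau(\sigma^km_2-M_3r_2)+(\sigma^k-1)m_3=O(\epsilon^k).
\]
The functions $\epsilon,\tau,\epsilon\tau,\tau^2$ vanish to orders $1,2,3,4$. For $k\ge5$ their coefficients must therefore be zero:
\[
M_3(r_1-r_2)=m_1-m_2,\quad M_3r_2=m_2+km_3,\quad m_1=m_2,\quad km_2+\tbinom k2m_3=0 .
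\]
The cyclic permutations of these equations hold too. The last two force all $m_j=0$, and the first two then give $M_ir_j=0$. Thus $M_iR_j=0$ for all $i,j$, that is, $M\in\cC$. By Lemma~\ref{LemInj} the symmetry is $X_{M,k}$.
\end{proof}

A singular $M$ may reflect only a part of the system, for instance an integrable direct summand. We call a symmetry \emph{nondegenerate} if it is even and its linear part is $MS^ku$ with $M$ invertible. The flows $u_t$ and $u_x$ always have this property, with $k=1$ and $k=2$.

\begin{thm}\label{ThMain}
For a system that satisfies Axioms 1--3 the following are equivalent.
\begin{enumerate}
\item[(a)] It has a nondegenerate symmetry of some weight $k/2\ge3/2$.
\item[(b)] The product~\eqref{Prod} is left-symmetric.
\item[(c)] It has commuting symmetries with linear parts $S^ku$ for all $k\ge1$.
\end{enumerate}
Such systems correspond bijectively, through~\eqref{ZC}, to the left-symmetric products on $V$ whose left multiplications supercommute with $A$. For them $\cC$ is the supercommutant of $A$ and the $L_v$, and the flows~\eqref{Flows} exhaust the symmetries of every positive weight.
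\end{thm}

\begin{proof}
Assume (a). The operators $M_0,\dots,M_3$ commute and are invertible. So the determinant of the operator in~\eqref{Key} is a product of polynomials $\mu_0\sigma^k-\sum_i\mu_iz_i^k$ with $\mu_0\ne0$. As $k\ge3$, on the curve~\eqref{Curve} we have
\begin{equation}\label{Det}
\mu_0\sigma^k-\sum\nolimits_i\mu_iz_i^k=\mu_0-\mu_3+k\mu_0\epsilon^2+O(\epsilon^3)\not\equiv0 .
\end{equation}
Hence $\sum z_ir_i$ vanishes on the irreducible quadric $\cQ_3$. So all $r_i=0$, and (b) holds. If (b) holds, then $\cC$ is the whole supercommutant and contains $1$, and Theorem~\ref{ThAll}(i) gives (c). Clearly (c) implies (a). The bijection is Lemma~\ref{LemProd}, and the last claim follows from Lemmas~\ref{LemInj} and~\ref{LemNec}.
\end{proof}

Table~\ref{Tab} lists the examples that are worked out in the next two sections.

\begin{table}[ht]
\caption{Numbers of even${}\,|\,{}$odd symmetries in each weight $\ge5/2$. Here $d$ is the dimension of the commutant of the left multiplications in $U$.}\label{Tab}
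\smallskip\centering
\begin{tabular}{|l|l|c|}
\hline
System & Values of the fields & $\dim\cC$\\ \hline
\eqref{LSAsys} & a left-symmetric algebra $U$ & $d\,|\,d$\\
\eqref{Vec} & vectors of any length & $1\,|\,1$\\
\eqref{Mat} & $m\times m$ matrices & $m^2\,|\,0$\\
\eqref{Pair} with $\alpha\beta\ne0$ & scalars & $0\,|\,0$\\
Theorem~\ref{ThFin} (has a symmetry of weight 2) & $V_0\oplus V_+$ & $0\,|\,0$\\ \hline
\end{tabular}
\end{table}

\section{A family of linearizable super-systems}\label{SecLin}
\subsection{The Cole--Hopf substitution}
Let $R=0$. We use the classical link between left-symmetric algebras and affine group actions, see~\cite{Burde}. By~\eqref{Jac}, the bracket makes $V$ a Lie superalgebra, and $v\mapsto\left(\begin{smallmatrix}L_v&v\\0&0\end{smallmatrix}\right)$ is a faithful representation. Its exponential is
\[
G=\begin{pmatrix}g&y\\0&1\end{pmatrix},\qquad g=e^{L_v},\qquad y=\sum_{j\ge0}\frac{L_v^jv}{(j+1)!}.
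\]
The map $v\mapsto y$ is invertible near zero. So $g=g(y)$, and $g$ commutes with $A$.

For a super-field $y$ with values near zero, $G^{-1}\sd G$ and $G^{-1}G_t$ represent the vectors $\omega=g^{-1}\sd y$ and $u=g^{-1}y_t$. Their Maurer--Cartan equation is $\omega_t=\sd u+[\omega,u]$, and $u=A\omega$ holds precisely when $y_t=Sy$. Hence the substitution
\[
u=g(y)^{-1}Sy
\]
maps solutions of the linear system $y_t=Sy$ to solutions of~\eqref{Sys}.

\begin{rem}
Eliminating $\sd$ from~\eqref{Sys} gives $u_x=u_{tt}+2u*u_t+{}$cubic terms. This is a system of Burgers type on the superspace $V$, with $x$ as the time. For the first system in~\eqref{KWsys} this was observed in~\cite{KW1}. Theorem~\ref{ThMain} is thus a counterpart, for square roots of such systems, of Svinolupov's criterion~\cite{Sv}. Theorem~\ref{ThAll} has a wider scope, since it assumes nothing about the leading matrix of a symmetry.
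\end{rem}

\subsection{Conservation laws}
The next statement does not require $R=0$.

\begin{prop}\label{PropCL}
Let $\rho$ be a differential polynomial such that $\rho_t\in\im\sd$ by virtue of~\eqref{Sys}. Modulo constants and $\im\sd$, it is a linear function $\lambda(u)$ with $\lambda\circ q=0$.
\end{prop}

\begin{proof}
We may assume that $\rho$ is homogeneous. The claim is clear in weight $\oh$, so let the weight be greater. Regard $\rho$ as one component of an even $V$-valued polynomial whose other components vanish. Then $\rho_t\in\im S$. Let $P\in H_m[z]$ be the symbol of the part of lowest degree. If $m=1$, then $z_1$ divides $P$, so $P\in\im z_0$. If $m\ge2$, then $\sigma P=z_0Q$ for some symbol $Q$. The form $z_0^2=\sum z_i^2$ does not vanish identically on the hyperplane $\sigma=0$. Hence $\sigma$ divides $Q$, and again $P\in\im z_0$. Subtracting an element of $\im S$ thus raises the lowest degree. The degree is bounded by the weight, so $\rho\in\im S$.
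\end{proof}

In particular, $b$ spans the nontrivial polynomial conserved densities of the second system in~\eqref{KWsys}, as conjectured in~\cite{KW2,KW}.

\subsection{Examples}
We write $u=(f,b)$ and $v=(F,B)$, and pass between $q$ and the product by~\eqref{qL}.

\emph{One pair of fields.} The general system is
\begin{equation}\label{Pair}
f_t=\sd b+\alpha fb,\qquad b_t=\sd f+\beta b^2 .
\end{equation}
Here $u*v=-\frac\alpha2(fB+bF,\ bB-fF)-\beta(bF,\ bB)$. With $u'=(f',b')$ and $\phi=fb'-f'b$ we obtain
\[
R(u,u')v=\alpha\beta\bigl(ff'F+\oh\phi B,\ \ ff'B-\oh\phi F\bigr).
\]
So $R=0$ exactly when $\alpha\beta=0$, which gives the linear system and, up to scaling, systems~\eqref{KWsys}. If $\alpha\beta\ne0$, the values of $R$ span $V$, and $\cC=0$.

\emph{Left-symmetric algebras.} Let $f$ and $b$ take values in an ordinary left-symmetric algebra $(U,\circ)$. The product $u*v=(b\circ F,\ b\circ B)$ satisfies the conditions of Theorem~\ref{ThMain} and yields
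\begin{equation}\label{LSAsys}
f_t=\sd b+f\circ b-b\circ f,\qquad b_t=\sd f+f\circ f-b\circ b .
\end{equation}
For $U=\BBC$ and $b\circ B=-bB$ this is the first system in~\eqref{KWsys}. In that case
\[
X_{1,3}=\bigl(\sd b_x-\sd f\,\sd b-f_xb,\ \ \sd f_x-(\sd f)^2-b^2\sd f+bb_x\bigr),
\]
in agreement with~\cite{KW}. The vector algebra $b\circ B=\langle b,c\rangle B+\langle b,B\rangle c$ of~\cite{SS}, where $c\in\BBC^n$ and $\langle c,c\rangle=1$, gives
\begin{equation}\label{Vec}
f_t=\sd b+\langle f,c\rangle b-\langle b,c\rangle f,\qquad
b_t=\sd f+\langle f,c\rangle f-\langle b,c\rangle b-\langle b,b\rangle c .
\end{equation}
An operator that commutes with all maps $B\mapsto\langle b,B\rangle c$ is scalar, so $d=1$. The algebra is simple: a nonzero ideal contains $c$, and hence every vector. By~\eqref{Prod}, the kernel of a linear projection onto a subsystem is an $A$-invariant ideal. Therefore no linear change of fields makes~\eqref{Vec} triangular, for any $n$.

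\emph{Matrices.} Let $f$ and $b$ be $m\times m$ matrices. The product $u*v=-\oh(fB+bF,\ bB-fF)$ is associative and has a unit. It yields
\begin{equation}\label{Mat}
f_t=\sd b+bf,\qquad b_t=\sd f-f^2,
\end{equation}
which for $m=1$ is the second system in~\eqref{KWsys}. The supercommutant of the $L_v$ consists of the right multiplications. Only those by even elements supercommute with $A$. Hence the symmetries of positive weight form $\mathfrak{gl}_m\otimes\zeta\,\BBC[\zeta]$, and none of them reverses parity.

\section{A system with finitely many symmetries}\label{SecFin}
For $k=4$, equation~\eqref{Key} has an extra solution. On $\cQ_3$, Newton's formulas give $\sum z_i^4=\sigma^4+4\sigma z_1z_2z_3$ and $\sum z_i^5=\sigma^5+5\sigma^2z_1z_2z_3$. Hence
\begin{equation}\label{Five}
\sigma^5-\sum_iz_i^5=5\sum_{i\ne j}z_i^4z_j\qquad\text{on }\cQ_3 .
\end{equation}
Let $M$ commute with $A$ and all $L_v$, and suppose that
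\begin{equation}\label{Exc}
MJ=0,\qquad R(Mv,w)=5MR(v,w).
\end{equation}
The first condition means $M_0r_1=M_0r_2=M_0r_3$, and the second means $M_ir_j=5M_0r_j$ for $i\ne j$. So~\eqref{Five} shows that~\eqref{Key} holds with $k=4$.

\begin{thm}\label{ThFin}
There is a system satisfying Axioms 1--3 that has a nonzero symmetry of weight $2$ and none of greater weight.
\end{thm}

\begin{proof}
\emph{Step 1: a curvature tensor.} Take $U=\BBC^{2|2}$ with $A^2=-1$, and let $A$ act on $\bigwedge^2U\otimes U$ through the last factor. This space has dimension $32$, and its subspace $\bigwedge^3U$ has dimension $12$. Hence the quotient $U'$ by $\bigwedge^3U+A\bigwedge^3U$ is nonzero. Write the projection as $\rho^0(u,v)w$. Then $\rho^0$ is skew, $\rho^0(u,v)$ commutes with $A$, and the cyclic sum of $\rho^0(u,v)w$ is zero.

Call $v$ \emph{null} if $\rho^0(v,\cdot\,)=0$. By the cyclic identity, $\rho^0$ also annihilates null vectors in its last argument. We may therefore factor out the largest graded $A$-invariant subspace of null vectors, and assume that $U$ has no such subspace except zero.

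\emph{Step 2: a nilpotent system.} Let $\mu$ be an even variable with $\mu^2=0$. Put
\[
V_1=U\oplus\mu U,\qquad V_2=V_1\otimes_\BBC V_1,\qquad V_3=U'\oplus\mu U',\qquad V_+=V_1\oplus V_2\oplus V_3 .
\]
Let $M$ be multiplication by $\mu$. On $V_2$, both $A$ and $M$ act through the second factor. For $v,w\in V_1$ define a $\mu$-linear map $\rho(v,w)\colon V_1\to V_3$ by
\[
\rho(v_0+\mu v_1,\ w_0+\mu w_1)=\rho^0(v_0,w_0)+5\mu\bigl(\rho^0(v_1,w_0)+\rho^0(v_0,w_1)\bigr).
\]
For $u,v,w\in V_1$ set $v*w=v\otimes w$ and $u*(v\otimes w)=\oh\rho(u,v)w$, and let all other products vanish. The left multiplications commute with $A$ and $M$. The curvature equals $\rho$ on $V_1$ and vanishes if any argument lies in $V_2\oplus V_3$. Thus~\eqref{Exc} holds.

By Lemma~\ref{LemKey}, $E_4=(\sigma-z_0)Y$ for some $Y$. Being unique, $Y$ is a symbol and respects the grading of $V_+$. Add the corresponding cubic polynomial to $X_{M,4}$ and call the sum $X$. Then $\ell(X)$ has only terms of degree at least four in the fields, and it respects the grading, which stops at three. So $\ell(X)=0$.

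\emph{Step 3: coupling to a non-integrable system.} On $V_0=\BBC^{2|2}$ consider
\[
f_t=\sd b+fb,\qquad b_t=\sd f+b^2,\qquad g_t=\sd c,\qquad c_t=\sd g+bc .
\]
For $h=(f,b,g,c)$, the first two components of $h*(F,B,G,C)$ are as for~\eqref{Pair}, and the last two are $-\oh(bG+cF,\ bC+cB)$. Hence the linear form $\chi(h)=c$ vanishes on brackets. Let $\Delta$ act on $V_j$ as multiplication by $j$. On $V=V_0\oplus V_+$ extend the two products by
\[
h*v=\chi(h)\Delta v,\qquad v*h=0\qquad(h\in V_0,\ v\in V_+).
\]
The equation for the component $u_0$ is unchanged. The equation for $u_+$ is that of Step~2, with $D_t$ and $\sd$ replaced by $D_t+\chi(u_0)\Delta$ and $\sd+\chi(\omega_0)\Delta$. These operators commute, because $\chi(\omega_0)_t=\sd\chi(u_0)$. They also obey the Leibniz rule for all multilinear maps that respect the grading. Making the same replacement in $X$, and letting the flow fix $u_0$, we obtain a symmetry of weight $2$ of the coupled system.

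\emph{Step 4: the coupled system has $\cC=0$.} For $h=(f,0,0,0)$ and $h'=(f',0,0,0)$ we have $R(h,h')=ff'\,T$, where $T=\operatorname{diag}(1,1,\oh,\oh)$ on $V_0$ and $T=0$ on $V_+$. Let $N\in\cC$ be even or odd. Then $NT=TN=0$, so $NV_0=0$ and $NV\subset V_+$. Since $N$ supercommutes with all $L_h$, it commutes with $\Delta$. So $NV_1$ is a graded $A$-invariant subspace of $V_1$, and $\rho(NV_1,\cdot\,)=0$. Both of its projections to $U$ consist of null vectors, whence $NV_1=0$. Finally, $V_2=V_1*V_1$ and $V_3=V_1*V_2$, so $N=0$. Theorem~\ref{ThAll}(ii) completes the proof.
\end{proof}

\section{Systems beyond the axioms}\label{SecExt}
\subsection{Arbitrary nonlinearities}
For semilinear systems, the quadratic form of the nonlinearity need not be postulated.

\begin{thm}\label{ThPoly}
Let $S^2=D_x$ and let $F$ be any even polynomial map of $V$. Suppose that $u_t=Su+F(u)$ has a symmetry whose linear part is $MS^ku$ plus terms of lower order, where $k\ge3$ and $M$ is invertible. Then $\deg F\le2$, and the quadratic part of $F$ defines a left-symmetric product by~\eqref{Prod}.
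\end{thm}

\begin{proof}
Grade monomials by the total number of operators $\sd$. The top part of the symmetry is annihilated by $\ell_0$, so it is linear and equals $MS^ku$. Let $F_m$ be the symbol of the part of $F$ of degree $m\ge3$. The terms of the symmetry condition with $k$ operators $\sd$ give $(z_0^kM_0-\sum z_i^kM_i)F_m\in\im(\sigma-z_0)$. Therefore
\[
\Bigl(\sigma^kM_0-\sum\nolimits_iz_i^kM_i\Bigr)(\sigma+z_0)F_m=0\qquad\text{on }\cQ_m .
\]
The quadric $\cQ_m$ is irreducible and contains $\cQ_3$. By~\eqref{Det}, the first factor is invertible at its generic point. So the linear polynomial $(\sigma+z_0)F_m$ vanishes on $\cQ_m$, hence identically, and $F_m=0$.

The component of top weight in the symmetry now commutes with the homogeneous system~\eqref{Sys} defined by the quadratic part of $F$. By Lemma~\ref{LemInj} it has a nonzero linear part, which must be $MS^ku$. Theorem~\ref{ThMain} applies.
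\end{proof}

\subsection{Non-scalar $\Lambda$}
Axiom~3 can be relaxed at the price of asking for three symmetries.

\begin{thm}\label{ThGen}
Suppose that $\lambda+\lambda'\ne0$ for any two eigenvalues of $\Lambda$, equal or not. System~\eqref{Sys} has symmetries with linear parts $S^2u$, $S^3u$ and $S^4u$ if and only if it has the form~\eqref{ZC} for a left-symmetric product whose left multiplications supercommute with $A$. In that case all $X_{1,k}$ are symmetries, and the substitution of section~\ref{SecLin} linearizes the system.
\end{thm}

\begin{proof}
Lemma~\ref{LemId} and the linearization do not use Axiom~3, so only necessity needs proof. By~\eqref{Cliff}, the determinant of $(\sigma+z_0)(\sigma-z_0)$ is a product of forms $\sigma^2-\sum c_iz_i^2$. These are nonzero for $m\ge2$, so $\sigma-z_0$ is injective. For $m=3$ they remain nonzero on the planes $z_3=z_1$ and $z_3=z_2$. Hence $(z_3-z_i)Y\in\im(\sigma-z_0)$ with $i=1,2$ implies $Y\in\im(\sigma-z_0)$.

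Equation~\eqref{Quad} with $k=2$ and $M=1$ shows that $2z_1z_2q=(z_0-\sigma)(z_2L+z_1L^\tau)$ for some $L\in H_2$. Comparing coefficients gives~\eqref{qL}, so the system has the form~\eqref{ZC}. As in Lemma~\ref{LemNec}, the symbols $E_1,\dots,E_4$ with $M=1$ lie in $\im(\sigma-z_0)$. By~\eqref{Ek},
\[
E_{k+1}-z_0E_k=\sum_iz_i^{k-1}Y_i,\qquad Y_i=z_0\delta_iR_i+(z_i-z_0)\delta_iJ .
\]
Combining $k=1,2,3$, we see that $(z_3-z_1)(z_3-z_2)Y_3$ lies in the image, and so does $Y_3$. Replacing $z_0$ by $\sigma$ in $Y_3$, we get
\[
\sigma\delta_3R_3-(z_1+z_2)\delta_3J=(\sigma-z_0)P,\qquad P\in H_3 .
\]
On the left, $z_1$ and $z_2$ have the same coefficient, so $\delta_3P=0$. The operator $\delta_3^2=\Lambda_0(\Lambda_1^{-1}+\Lambda_2^{-1})$ is invertible by assumption. Hence $P=0$, and the coefficient of $z_3$ gives $R_3=0$.
\end{proof}

\begin{prob}
Classify the integrable systems~\eqref{Sys} for which $\Lambda$ has a pair of opposite eigenvalues. The operator $\delta_3$ is then singular, and the last step of the proof fails.
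\end{prob}

\section{Conclusion}
For any number of super-fields, a system of weight $\oh$ with even time and $S^2=D_x$ has a nondegenerate higher symmetry exactly when its curvature vanishes. The two systems~\eqref{KWsys} of Kiselev and Wolf thus belong to a family of linearizable systems indexed by left-symmetric superalgebras, which includes vector and matrix series. For an arbitrary system of the class, the finite-dimensional superalgebra $\cC$ gives all symmetries of weight at least $5/2$. A search at the single weight $5/2$ therefore decides whether there are infinitely many symmetries, and by Theorem~\ref{ThFin} a symmetry of weight $2$ is not sufficient evidence.

\begin{thebibliography}{99}

\bibitem{MShS}
A.~V. Mikhailov, A.~B. Shabat, V.~V. Sokolov, The symmetry approach to classification of integrable equations, in: What is integrability?, V.~E. Zakharov (ed.), Springer, Berlin, 1991, 115--184.

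\bibitem{BSW}
F. Beukers, J.~A. Sanders, J.~P. Wang, One symmetry does not imply integrability, J.~Differential Equations 146 (1998), 251--260.

\bibitem{KW}
A.~V. Kiselev, T. Wolf, Classification of integrable super-systems using the SsTools environment, Comput.\ Phys.\ Commun.\ 177 (2007), 315--328. \texttt{arXiv:nlin/0609065}

\bibitem{KW1}
A.~V. Kiselev, T. Wolf, Supersymmetric representations and integrable fermionic extensions of the Burgers and Boussinesq equations, SIGMA 2 (2006), 030. \texttt{arXiv:math-ph/0511071}

\bibitem{KW2}
A.~V. Kiselev, T. Wolf, On weakly non-local, nilpotent, and super-recursion operators for $N=1$ super-equations, Proc.\ Int.\ Workshop `Supersymmetries and Quantum Symmetries--05', JINR, Dubna, 231--237. \texttt{arXiv:nlin/0511056}

\bibitem{SW}
J.~A. Sanders, J.~P. Wang, On the integrability of homogeneous scalar evolution equations, J.~Differential Equations 147 (1998), 410--434.

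\bibitem{TW}
K. Tian, J.~P. Wang, Symbolic representation and classification of $N=1$ supersymmetric evolutionary equations, Stud.\ Appl.\ Math.\ 138 (2017), 467--498. \texttt{arXiv:1607.03947}

\bibitem{Sv}
S.~I. Svinolupov, On the analogues of the Burgers equation, Phys.\ Lett.~A 135 (1989), 32--36.

\bibitem{GD}
I.~M. Gel'fand, L.~A. Dikii, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, Russian Math.\ Surveys 30 (1975) no.~5, 77--113.

\bibitem{ZS}
V.~E. Zakharov, E.~I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica~D 1 (1980), 192--202.

\bibitem{Burde}
D. Burde, Left-symmetric algebras, or pre-Lie algebras in geometry and physics, Cent.\ Eur.\ J.\ Math.\ 4 (2006), 323--357.

\bibitem{SS}
S.~I. Svinolupov, V.~V. Sokolov, Vector-matrix generalizations of classical integrable equations, Theoret.\ Math.\ Phys.\ 100 (1994), 959--962.

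\end{thebibliography}
\end{document}
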